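\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MT}{\mathrm{MT}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{A characterization of dual attainment for the martingale transport problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which costs $c(x,y)$ the pointwise dual of the martingale transport problem is attained for all marginals. Beiglb\"ock, Lim and Ob\l\'oj showed that on the line semiconvexity in $y$ is sufficient. For continuous costs that are locally Lipschitz in $y$, we prove that attainment for all compactly supported marginals is equivalent to the boundedness of certain sums of difference quotients along the diagonal. For given marginals, the condition is needed only where their potential functions touch. For every continuous cost, the supremum of these sums is exactly twice the best uniform bound on the dynamic hedge. In dimension two or more, the only continuous costs with attainment for all compactly supported marginals are those that are affine in $y$ up to a function of $y$ alone.
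\end{abstract}
\maketitle

\section{Introduction}

Martingale optimal transport looks for the cheapest one-step martingale with prescribed marginals. It was introduced in \cite{BHP,GHT} to compute model-independent bounds on option prices. A solution of the dual problem is a semi-static hedge that enforces such a bound in every scenario. This hedge need not exist, even for the cost $-|y-x|$ and compactly supported marginals \cite{BHP}.

Three remedies are known. One may require the dual inequality only quasi-surely \cite{BNT,DM}. One may assume that the marginals are irreducible \cite{BNT}, as is also done in the multi-asset results \cite{Lim,CLS}. Finally, one may keep the pointwise inequality and general marginals, and restrict the cost. Beiglb\"ock, Lim and Ob\l\'oj \cite{BLO} took the last route, and to our knowledge their theorem is still the strongest of its kind; see \cite{GKP} for a counterpart in Brownian stopping. De March \cite{DM} showed by an example with a smooth cost that it does not extend to higher dimension.

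We fix the notation. Let $\mu\preceq\nu$ be probability measures on $\R$ with finite first moments, in convex order. Let $\MT(\mu,\nu)$ be the set of laws $\P$ of pairs $(X,Y)$ with $X\sim\mu$, $Y\sim\nu$ and $\E^\P[Y|X]=X$. We put $J:=\conv(\supp\nu)$ and $c_x:=c(x,\cdot)$. The primal problem is
\begin{equation}\label{primal}
\mathbf P:=\inf_{\P\in\MT(\mu,\nu)}\E^\P[c(X,Y)].
\end{equation}
Our standing assumptions are that $c:\R^2\to\R$ is Borel, that $c(x,y)\le a(x)+b(y)$ for real-valued $a\in L^1(\mu)$ and $b\in L^1(\nu)$, and that $\mathbf P$ is finite and attained. They hold automatically if $c$ is continuous and $\nu$ is compactly supported. The dual problem is to maximize $\nu(g)-\mu(f)$ subject to
\begin{equation}\label{dual}
g(y)-f(x)-h(x)(y-x)\le c(x,y)\qquad\text{for all }x,y .
\end{equation}
With dual maximizers understood as in Definition \ref{def:dual} below, the result of \cite{BLO} is the following.

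\begin{theorem}[{\cite[Theorem 2.2]{BLO}}]\label{thm:BLO}
Suppose there is a Borel function $u:J\to\R$ such that, for $\mu$-a.e.\ $x$, the function $c_x+u$ is continuous and convex on $J$, grows at most linearly where $J$ is unbounded, and has finite slope at $x$ if $x$ is an endpoint of $J$. Then a dual maximizer exists.
\end{theorem}

The proviso on endpoints is used tacitly in \cite{BLO} and cannot be omitted; see Example \ref{ex:endpoint}. The same paper shows that attainment fails for $-|y-x|^r$ with $1<r<2$. Semiconvexity is nevertheless far from necessary. Our aim is to replace it by a condition that is necessary and sufficient, and to answer the same question in higher dimension.

\section{Main Results}

We use the notion of solution from \cite{BLO}.

\begin{definition}\label{def:dual}
A dual maximizer is a triple $f:\R\to\R\cup\{+\infty\}$, $g:\R\to\R\cup\{-\infty\}$, $h:\R\to\R$, with $f$ finite $\mu$-a.e.\ and $g$ finite $\nu$-a.e., that satisfies \eqref{dual}, with equality $\P$-a.s.\ for every minimizer $\P$ of \eqref{primal}.
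\end{definition}

The dual maximizers constructed below are Borel, and the non-existence results do not use measurability. For a function $\varphi$ and an interval $I=[p,q]$ with $p<q$, write
\[
\varphi[I]=\varphi[p,q]:=\frac{\varphi(q)-\varphi(p)}{q-p}.
\]

\begin{definition}\label{def:chain}
A chain from $x_0$ to $x_N$, $N\ge1$, consists of points $x_0,\dots,x_N$ and intervals $I_n=[p_n,q_n]$ such that
\[
p_1<q_1\le p_2<q_2\le\dots\le p_N<q_N,\qquad x_{n-1}\le q_n,\quad p_n\le x_n\quad(1\le n\le N).
\]
Its weight is
\[
W:=\sum_{n=1}^N W_n,\qquad W_n:=(c_{x_n}-c_{x_{n-1}})[I_n].
\]
For a compact interval $K$, let $\Lambda(K)\in[0,\infty]$ be the supremum of the weights of all chains contained in $K$, with $\Lambda(K)=0$ if $K$ is a point. The singular set of $c$ is
\[
\Sigma:=\{t\in\R:\ \Lambda([t-\varepsilon,t+\varepsilon])=\infty\text{ for all }\varepsilon>0\}.
\]
\end{definition}

In the simplest chains $I_n$ lies between $x_{n-1}$ and $x_n$. Weights do not change if a function of $x$ or of $y$ alone is added to $c$, and $\Sigma$ depends only on $c$ near the diagonal. The definition resembles Rockafellar's sums for cyclically monotone sets and the path-boundedness of \cite{ASW}. Here, however, it is a condition on the cost and not on the support of a coupling.

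We call $c$ Lipschitz in $y$ on a set if the functions $c_x$ have a common Lipschitz constant there. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $c$ be continuous, and Lipschitz in $y$ on bounded sets. The following are equivalent.
\begin{itemize}
\item[(i)] A dual maximizer exists for all compactly supported $\mu\preceq\nu$.
\item[(ii)] $\Lambda(K)<\infty$ for every compact interval $K$.
\item[(iii)] $\Sigma=\emptyset$.
\item[(iv)] For all compactly supported $\mu\preceq\nu$ there is a dual maximizer with $f\in L^\infty(\mu)$, $g$ Lipschitz on $J$ and $h$ bounded. In particular $\nu(g)-\mu(f)=\mathbf P$.
\end{itemize}
If $c$ is Lipschitz in $y$ on $\R^2$, they are also equivalent to the existence of a dual maximizer for all $\mu\preceq\nu$ satisfying the standing assumptions.
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] Let $c$ be as in Theorem \ref{thm:main} and let $U$ be an open interval. Suppose that on $U\times U$ either $c(x,y)+u(y)$ is convex in $y$ for some function $u$, or $\partial_yc$ exists and is Lipschitz in $x$, uniformly in $y$. Then $\Sigma\cap U=\emptyset$.
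\item[(b)] Let $c(x,y)=-\psi(y-x)$ with $\psi:\R\to\R$ convex. A dual maximizer exists for all compactly supported marginals if and only if
\[
\psi(s)+\psi(-s)-2\psi(0)=O(s^2)\qquad\text{as }s\to0 .
\]
\end{itemize}
\end{corollary}

Part (b) covers the superhedging of all convex payoffs of the increment. For instance, attainment holds for $-(y-x-k)^+$ exactly when $k\ne0$.

Less is needed when the marginals are given. Let $u_\mu(t):=\int|x-t|\,\mu(dx)$, let $J_\mu$ be the smallest interval of full $\mu$-measure, and put
\[
Z:=\{t\in J_\mu:\ u_\mu(t)=u_\nu(t)\}.
\]

\begin{theorem}\label{thm:given}
A dual maximizer for $(\mu,\nu)$ exists in each of the following cases.
\begin{itemize}
\item[(a)] There is a Borel set $S\subseteq J$ with $\mu(S)=1$ such that, for all $x<x'$ in $S$, the function $c_{x'}-c_x$ is continuous on $J$, and the chains from $x$ to $x'$ with points in $S$ and intervals in $J$ have weights bounded above.
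\item[(b)] The cost is continuous, it is Lipschitz in $y$ on $J\times J$, and $Z\cap\Sigma=\emptyset$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) contains Theorem \ref{thm:BLO}. If the functions $\tilde c_x:=c_x+u$ are convex, then $\tilde c_{x_n}[I_n]\le\tilde c_{x_n}[I_{n+1}]$, and regrouping the sum gives
\begin{equation}\label{convex}
W\le \tilde c_{x_N}[I_N]-\tilde c_{x_0}[I_1].
\end{equation}
Since $p_N\le x_N$, the first term is at most the supremum of the slopes of $\tilde c_{x_N}$ between $x_N$ and the other points of $J$. This supremum is finite under the hypotheses of Theorem \ref{thm:BLO}. The second term is symmetric.

Part (b) applies to the forward-start payoff $c=-(y-\kappa x)^+$ with $0<\kappa\ne1$, for which $\Sigma\subseteq\{0\}$ by Corollary \ref{cor}(a). An optimal pointwise superhedge therefore exists for all marginals in convex order on $]0,\infty[$. Theorem \ref{thm:BLO} does not give this, since $u$ would in general need a unit kink at uncountably many points.
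\end{remark}

The number $\Lambda(K)$ has an exact meaning for every continuous cost.

\begin{theorem}\label{thm:constant}
Let $c$ be continuous and let $K$ be a compact interval. Then
\[
\sup_{\mu\preceq\nu}\ \inf_{(f,g,h)}\ \|h\|_{L^\infty(\mu)}=\tfrac12\Lambda(K).
\]
Here the supremum is over marginals supported in $K$, the infimum is over their dual maximizers, and $\inf\emptyset=\infty$.
\end{theorem}

The problem and Definition \ref{def:dual} make sense on $\R^d$, with $h$ taking values in $\R^d$. There the failure found in \cite{DM} turns out to be the rule.

\begin{theorem}\label{thm:highdim}
Let $d\ge2$ and let $c:\R^d\times\R^d\to\R$ be continuous. A dual maximizer exists for all compactly supported $\mu\preceq\nu$ if and only if $c(x,y)=u(y)+\alpha(x)+\beta(x)\cdot y$ for some functions $u,\alpha,\beta$.
\end{theorem}

For such costs all martingale couplings of given marginals have the same cost.

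We end with the limits of these results. Every neighbourhood of a point of $\Sigma$ carries marginals with no dual maximizer, as the proof of Theorem \ref{thm:main} shows. The Lipschitz hypothesis of that theorem cannot be dropped: without it, (iii) does not imply (i) and (i) does not imply (ii); see Examples \ref{ex:root} and \ref{ex:wild}. For merely continuous costs on the line we thus characterize attainment with uniformly bounded $h$, by Theorem \ref{thm:constant}, but not attainment alone.

\section{Proofs}

We do not glue solutions across irreducible components, as is done in \cite{BLO}. We solve the dual problem on finite sets, choose a solution with a maximal contact set, and show that the variation of $h$ is then at most the weight of a chain. For the converse we turn a heavy chain into marginals that force this variation. The passage from finite sets to a dual solution along overlapping intervals is adapted from the irreducible case in \cite{BJ,GKL,BLO}. The converse develops the examples with adjacent intervals in \cite{BHP,BLO}.

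Both directions rest on one inequality. Let $v_x=c_x+\ell_x$, where $\ell_x$ is affine with slope $h(x)$, and let $g\le v_x$ for all $x$. Call $(x,y)$ a \emph{contact pair} if $g(y)=v_x(y)$. If $(x,p)$ and $(x',q)$ are contact pairs and $p<q$, then $v_{x'}-v_x$ is nonnegative at $p$ and nonpositive at $q$. Hence
\begin{equation}\label{twopoint}
h(x)-h(x')\ge(c_{x'}-c_x)[p,q].
\end{equation}

A finite martingale measure is called \emph{optimal} if it minimizes the cost among martingale measures with the same marginals. We need one external result, the monotonicity principle, which goes back to \cite{BJ}. The form below is \cite[Corollary 7.8]{BNT}, applied to the nonnegative reward $a(x)+b(y)-c(x,y)$.

\begin{proposition}\label{prop:BNT}
There is a Borel set $\Gamma\subseteq\R^2$ that carries every minimizer of \eqref{primal}, and such that every finitely supported martingale measure carried by $\Gamma$ is optimal.
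\end{proposition}

Let $S\subseteq J$ be Borel with $\mu(S)=1$, and intersect $\Gamma$ with $S\times J$. Under a minimizer, the law of $Y$ given $X=x$ has mean $x$ and is carried by the fibre $\Gamma_x$, for $\mu$-a.e.\ $x$. After removing a null set from $S$, each $\Gamma_x$, $x\in S$, therefore contains $x$ or has points strictly on both sides of $x$. If it does not have points on both sides, we replace it by $\{x\}$. The new set $\Gamma$ still carries every minimizer.

Let $\mathcal F$ be the family of nonempty finite sets $F\subseteq\Gamma$ whose nonempty fibres $F_x$ either equal $\{x\}$ or have points on both sides of $x$. This family is directed by inclusion and covers $\Gamma$. We write $X_F$ and $Y_F$ for the projections of $F$.

\begin{proposition}\label{prop:finite}
For each $F\in\mathcal F$ there are affine functions $\ell^F_x$, $x\in X_F$, with slopes $h_F(x)$, such that
\begin{equation}\label{finite}
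c_x(y)+\ell^F_x(y)\le c_{x'}(y)+\ell^F_{x'}(y)\qquad\text{for }(x,y)\in F,\ x'\in X_F ,
\end{equation}
and such that for all distinct $x,x'\in X_F$ there is a chain from $x$ to $x'$, with points in $X_F$ and endpoints in $Y_F$, satisfying:
\begin{itemize}
\item[(a)] $h_F(x)-h_F(x')\le W$;
\item[(b)] $q_1\ge\max F_x$ and $p_N\le\min F_{x'}$;
\item[(c)] for each $z\in X_F$, at most one $q_n$ lies in $]\min F_z,\max F_z[$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1.} We may assume $\alpha:=\min Y_F<\beta:=\max Y_F$, since otherwise $F$ is a single point. The set $F$ is the support of a martingale measure, which is optimal by Proposition \ref{prop:BNT}. Linear programming duality gives $g:Y_F\to\R$ and affine $\ell_x$ such that $g(y)\le v_x(y):=c_x(y)+\ell_x(y)$ on $X_F\times Y_F$, with equality on $F$. This implies \eqref{finite}. Among all such solutions choose one whose contact set $G\supseteq F$ is maximal under inclusion. Put $a_x:=\min G_x$ and $b_x:=\max G_x$, so that $a_x\le x\le b_x$.

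We have $a_x<b_x$. Otherwise $G_x=\{x\}$, and we could rotate $\ell_x$ about $x$ until a new contact pair appears.

Moreover, every $t\in\,]\alpha,\beta[$ lies in some interval $]a_x,b_x[$. Suppose not. Then each $x$ has $b_x\le t$ or $a_x\ge t$. Add $\varepsilon(y-t)^+$ to $g$, and add $\varepsilon(y-t)$ to $\ell_x$ for those $x$ with $a_x\ge t$. The gap $v_x(y)-g(y)$ decreases by $\varepsilon(y-t)^+$ if $b_x\le t$, and by $\varepsilon(t-y)^+$ if $a_x\ge t$. The decrease is zero on $G$ and positive at $y=\alpha$ or $y=\beta$. Increasing $\varepsilon$ from $0$ until a new contact pair appears contradicts maximality.

{\bf Step 2.} Put $x_0:=x$. Given $x_{n-1}$, put $q_n:=b_{x_{n-1}}$. If $a_{x'}<q_n$, set $x_n:=x'$ and $N:=n$, and stop. Otherwise $\alpha<q_n\le a_{x'}<\beta$. By Step 1 we can then choose $x_n$ with $a_{x_n}<q_n<b_{x_n}$, and we do so with $b_{x_n}$ as large as possible. In both cases put $p_n:=a_{x_n}$. The $q_n$ increase strictly, so the procedure stops.

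Clearly $p_n<q_n$, $x_{n-1}\le q_n$ and $p_n\le x_n$. We check that $q_n\le p_{n+1}$. If $n+1=N$, this holds because we did not stop at stage $n$. If $n+1<N$, then $b_{x_{n+1}}>b_{x_n}$, so $a_{x_{n+1}}<q_n$ would contradict the choice of $x_n$. Thus we have a chain, and (b) holds. If $n<N$ and $q_n\in\,]a_z,b_z[$, then $q_{n+1}=b_{x_n}\ge b_z$, which gives (c).

Finally, $(x_n,p_n)$ and $(x_{n-1},q_n)$ are contact pairs. By \eqref{twopoint} we have $h_F(x_{n-1})-h_F(x_n)\le W_n$, and summing gives (a).
\end{proof}

\begin{proposition}\label{prop:limit}
Suppose that for all $x<x'$ in $S$ the function $c_{x'}-c_x$ is continuous on $J$, and $h_F(x)-h_F(x')$ is bounded above for all sufficiently large $F\in\mathcal F$. Then a Borel dual maximizer exists.

If moreover $|h_F(x)-h_F(x')|\le M$ for all $F$ and all $x,x'\in X_F$, we can achieve $|h|\le M/2$. In that case $g$ is $(L+M/2)$-Lipschitz on $J$ if every $c_x$, $x\in S$, is $L$-Lipschitz on $J$.
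\end{proposition}

\begin{proof}
{\bf Step 1.} For $x<x'$ in $S$, fix $y\in\Gamma_x$ and $y'\in\Gamma_{x'}$ with $y\le x<x'\le y'$. For large $F$, \eqref{twopoint} bounds $h_F(x)-h_F(x')$ from below by $(c_{x'}-c_x)[y,y']$. Fix $(x_*,y_*)\in\Gamma$, and subtract a common affine function so that $\ell^F_{x_*}=0$. Then each slope $h_F(x)$ is bounded for large $F$. For $(x,y)\in\Gamma$ and large $F$, \eqref{finite} gives
\[
\ell^F_x(y)\le c_{x_*}(y)-c_x(y),\qquad \ell_x^F(y_*)\ge c_{x_*}(y_*)-c_x(y_*).
\]
So both coefficients of $\ell_x^F$ are bounded for large $F$.

Take limits along an ultrafilter on $\mathcal F$ that contains all the sets $\{F:F\supseteq F_0\}$. We obtain affine functions $\ell_x$, $x\in S$, for which \eqref{finite} holds for all $(x,y)\in\Gamma$ and $x'\in S$. Under the additional hypothesis, we subtract a common linear function so that their slopes lie in $[-M/2,M/2]$. Put
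\[
g:=\inf_{x\in S}(c_x+\ell_x)\ \text{ on }J,\qquad g:=-\infty\ \text{ off }J.
\]
Then $g=c_x+\ell_x$ on $\Gamma_x$, and the Lipschitz claim follows.

{\bf Step 2.} It remains to choose $f$ and $h$ measurably. Let $\gamma_x:=g-c_x$. The function $\gamma_{x_*}$ is upper semicontinuous on $J$, so $g$ is Borel. Choose a countable set $D\subseteq\{g>-\infty\}$ such that the graph of $\gamma_{x_*}$ over $D$ is dense in its graph over $\{g>-\infty\}$. Since $c_x-c_{x_*}$ is continuous on $J$, the same holds for every $\gamma_x$.

For $x\in S$ put $f(x):=\ell_x(x)$. We have $\gamma_x\le\ell_x$ with equality on $\Gamma_x$. Hence $f(x)$ is the supremum of $\gamma_x(x)$ and of the values at $x$ of the chords of $\gamma_x$ over $[y,y']$, where $y,y'\in D$ and $y<x<y'$. So $f$ is Borel.

The numbers $s$ with $\gamma_x(y)\le f(x)+s(y-x)$ for all $y\in J$ form a closed interval containing the slope of $\ell_x$. It suffices to test $y\in D\setminus\{x\}$, so the endpoints of this interval are Borel in $x$. Let $h(x)$ be its point nearest to $0$. If $\Gamma_x$ has points on both sides of $x$, the interval is a single point. Otherwise $\Gamma_x=\{x\}$. In both cases equality holds in \eqref{dual} on $\Gamma_x$.

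Set $f:=+\infty$ and $h:=0$ off $S$. Then \eqref{dual} holds everywhere, with equality on $\Gamma$, so $(f,g,h)$ is a dual maximizer.
\end{proof}

If $c$ is $L$-Lipschitz in $y$ on a square containing a chain, then $|W_n|\le2L$. This allows us to cut chains into pieces.

\begin{lemma}\label{lem:cut}
If a chain has $|W_n|\le2L$ for all $n$, and $K$ is a bounded interval, then
\[
\sum_{n:\,q_n\in K}W_n\le\Lambda(\overline K)+6L .
\]
\end{lemma}

\begin{proof}
The indices in the sum are consecutive, say $r,\dots,s$, and we may assume $s\ge r+3$. For $r<n<s$ we have $q_r\le p_n\le x_n\le q_{n+1}\le q_s$. So the points $x_{r+1},\dots,x_{s-1}$ and the intervals $I_{r+2},\dots,I_{s-1}$ form a chain in $K$. Only the terms $W_r$, $W_{r+1}$ and $W_s$ remain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:given}]
Part (a) follows from Propositions \ref{prop:finite}(a) and \ref{prop:limit}.

For (b), take $S\subseteq J_\mu$ and fix $x<x'$ in $S$. Let $t\in[x,x']$. If $t\in Z$, then $t$ lies in an open interval $U$ with $\Lambda(\overline U)<\infty$. If $t\notin Z$, then $t$ lies in an interval $U=\,]y,y'[$ with $y,y'\in\Gamma_z$ for some $z$. Indeed, otherwise $|\cdot-t|$ would be affine on the convex hull of every fibre, which would give $u_\mu(t)=u_\nu(t)$. Partition $[x,x']$ into finitely many intervals $K_j$, each contained in an interval $U$ of one of these two kinds.

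Let $F$ be so large that $x,x'\in X_F$ and that it contains the finitely many pairs $(z,y)$, $(z,y')$ used. Consider the chain from $x$ to $x'$ given by Proposition \ref{prop:finite}. It has $q_n\in[x,x']$ for all $n<N$. For $K_j$ of the first kind, the terms with $q_n\in K_j$ add up to at most $\Lambda(\overline{K_j})+6L$, by Lemma \ref{lem:cut}. For $K_j$ of the second kind there is at most one such term, by Proposition \ref{prop:finite}(c). So $W$ is bounded above independently of $F$, and Proposition \ref{prop:limit} applies.
\end{proof}

We turn to necessity, and assume from now on that $c$ is continuous. The next lemma is a simple case of the decomposition in \cite{BJ}.

\begin{lemma}\label{lem:blocks}
Let $H_k$ be countably many compact intervals with disjoint interiors, all in a bounded set. Let $\P_k$ be optimal martingale measures carried by $\inte H_k\times H_k$, of total mass one. Then $\P=\sum_k\P_k$ is optimal.
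\end{lemma}

\begin{proof}
Let $\mu,\nu$ be the marginals of $\P$ and let $\Q\in\MT(\mu,\nu)$. If $t$ is an endpoint of some $H_k$, then $|\cdot-t|$ is affine on every $H_j$, so $u_\mu(t)=u_\nu(t)$. By the equality case of Jensen's inequality, $\Q$-a.s.\ $X$ and $Y$ do not lie strictly on opposite sides of $t$. Hence the restriction $\Q_k$ of $\Q$ to $\{X\in\inte H_k\}$ is carried by $\inte H_k\times H_k$.

The measures $\Q_k$ and $\P_k$ have the same first marginal. Their second marginals both agree with $\nu$ on $\inte H_k$ and have the same mass and mean, so they coincide. Thus $\int c\,d\Q_k\ge\int c\,d\P_k$ for all $k$.
\end{proof}

\begin{proposition}\label{prop:force}
Let $K=[A,B]$ and $0\le M<\Lambda(K)$. There are an optimal martingale probability $\P$ with finite support in $\inte K\times K$, and atoms $x,x'$ of its first marginal, with the following property. Every triple that satisfies \eqref{dual}, with equality on $\supp\P$, has $h(x)-h(x')>M$.
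\end{proposition}

\begin{proof}
{\bf Step 1.} Take a chain in $K$ of weight greater than $M$. Put $p_0=q_0:=A$ and $p_{N+1}=q_{N+1}:=B$, and let $E$ be the set of all $p_n$ and $q_n$. The conditions on the points now read $x_n\in[p_n,q_{n+1}]$ for $0\le n\le N$. By continuity we may move the $x_n$ slightly so that they are distinct and not in $E$. Keeping these points fixed, we choose the intervals so as to maximize the weight among the finitely many chains with endpoints in $E$. Then $W>M$ and $p_n<x_n<q_{n+1}$.

For $0\le n\le N$ define
\[
T_n:=\begin{cases}
\{p_n,q_n,p_{n+1}\}&\text{if }x_n<q_n,\\
\{q_n,p_{n+1}\}&\text{if }q_n<x_n<p_{n+1},\\
\{q_n,p_{n+1},q_{n+1}\}&\text{if }x_n>p_{n+1}.
\end{cases}
\]
The point $x_n$ is interior to $H_n:=\conv T_n$. So there is a probability $\pi_n$ with support $T_n$ and mean $x_n$. Put $\P:=\frac1{N+1}\sum_n\delta_{x_n}\otimes\pi_n$.

The pairs $(x_{n-1},p_n)$ and $(x_n,q_n)$ lie in $\supp\P$ for $1\le n\le N$. For a triple as in the statement, \eqref{twopoint} therefore gives $h(x_{n-1})-h(x_n)\ge W_n$. Hence $h(x_0)-h(x_N)\ge W>M$.

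{\bf Step 2.} We show that $\P$ is optimal. Call $n\in\{1,\dots,N\}$ \emph{double} if both $x_{n-1}$ and $x_n$ lie in $I_n$. The interiors of $H_0,\dots,H_N$ are disjoint, except that $H_{n-1}$ and $H_n$ overlap when $n$ is double. Two consecutive indices cannot both be double, since $x_n\notin E$. So $\P$ splits into blocks on intervals with disjoint interiors. A block consists of one summand, or of the summands $n-1$ and $n$ for a double $n$. By Lemma \ref{lem:blocks} it suffices to show that each block is optimal. A single summand is the only coupling of its marginals.

Let $n$ be double. Then
\[
T_{n-1}=\{q_{n-1},p_n,q_n\},\qquad T_n=\{p_n,q_n,p_{n+1}\}.
\]
Choose $\ell$ affine so that $w:=c_{x_n}-c_{x_{n-1}}+\ell$ vanishes at $p_n$ and $q_n$. Replacing $I_n$ by $[q_{n-1},q_n]$ or by $[p_n,p_{n+1}]$ gives another chain with endpoints in $E$. By maximality, $w[q_{n-1},q_n]\le0$ and $w[p_n,p_{n+1}]\le0$. That is, $w(q_{n-1})\ge0\ge w(p_{n+1})$. Thus
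\[
g:=\min(c_{x_{n-1}},\,c_{x_n}+\ell)
\]
equals $c_{x_{n-1}}$ on $T_{n-1}$ and equals $c_{x_n}+\ell$ on $T_n$. This is a dual solution with equality on the support of the block, so the block is optimal by weak duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
For marginals supported in $K$, the chains in Proposition \ref{prop:finite} lie in $K$. So $|h_F(x)-h_F(x')|\le\Lambda(K)$. If $\Lambda(K)<\infty$, Proposition \ref{prop:limit} gives a dual maximizer with $|h|\le\Lambda(K)/2$. The reverse inequality follows from Proposition \ref{prop:force}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (ii) implies (iii). The converse follows from Lemma \ref{lem:cut}, after partitioning $K$ into finitely many small intervals. Under (ii), Propositions \ref{prop:finite} and \ref{prop:limit} give a dual maximizer with $h$ bounded and $g$ Lipschitz on $J$. Equality on $\Gamma$ shows that $f$ is bounded on $S$, so (iv) holds. Clearly (iv) implies (i). The last assertion follows from Theorem \ref{thm:given}(b) once we know that (i) implies (ii).

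Suppose then that $\Lambda([A,B])=\infty$. Fix $\varepsilon>0$, and let $c$ be $L$-Lipschitz in $y$ on $[A-2\varepsilon,B+2\varepsilon]^2$.

{\bf Step 1.} Given $M>0$, take a chain in $[A,B]$ with $W\ge2M+14L$. Let $m$ be the first index with $W_1+\dots+W_m\ge M+6L$. This partial sum is at most $M+8L$, so the remaining terms also add up to at least $M+6L$. For $t:=q_m$, Lemma \ref{lem:cut} gives $\Lambda([A,t])\ge M$ and $\Lambda([t,B])\ge M$. The same lemma gives
\[
\Lambda([A,B])\le\Lambda([A,t])+\Lambda([t,B])+12L,
\]
so one of the two values is infinite. We keep the other interval and repeat the argument in this one. This yields intervals $K_1,K_2,\ldots\subseteq[A,B]$ with disjoint interiors and $\Lambda(K_k)>k$.

{\bf Step 2.} Let $\P_k,z_k,z_k'$ be given by Proposition \ref{prop:force} for $K_k$ and $M=k$. Let $x_-:=A-\varepsilon$ and $x_+:=B+\varepsilon$, and put $\P_\pm:=\delta_{x_\pm}\otimes\frac12(\delta_{x_\pm-\varepsilon}+\delta_{x_\pm+\varepsilon})$. By Lemma \ref{lem:blocks}, the measure
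\[
\P:=\tfrac14(\P_-+\P_+)+\sum_{k\ge1}2^{-k-1}\P_k
\]
is optimal. If its marginals had a dual maximizer, all atoms of $\P$ would be contact pairs. Then $h(z_k)-h(z_k')>k$ for all $k$. On the other hand, compare an atom $(x,y)$ of $\P_k$ with $(x_-,A-2\varepsilon)$ and with $(x_+,B+2\varepsilon)$. By \eqref{twopoint},
\[
h(x_+)-2L\le h(x)\le h(x_-)+2L .
\]
This is a contradiction, so (i) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For a chain in $[A,B]$ put $p_0:=A$ and $q_{N+1}:=B$. The interval $[p_{n-1},q_{n+1}]$ contains $x_{n-1}$, $x_n$ and $I_n$. Two such intervals have disjoint interiors if their indices differ by at least three. Hence
\begin{equation}\label{length}
\sum_{n=1}^N(q_{n+1}-p_{n-1})\le3(B-A).
\end{equation}

(a) Let $K\subseteq U$ be a compact interval and fix $t\in U$. In the first case $u=(c_t+u)-c_t$ is Lipschitz on $K$, so \eqref{convex} bounds $\Lambda(K)$. In the second case $W_n\le C|x_n-x_{n-1}|$, and \eqref{length} applies.

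(b) Subtracting an affine function from $\psi$ does not change the weights, so we may assume $\psi\ge\psi(0)=0$. If the condition holds, then $\psi(s)=O(s^2)$. By convexity, the one-sided derivatives of $\psi$ at $s$ are at most $\psi(2s)/|s|=O(|s|)$ in absolute value. So chains in a sufficiently short interval have $W_n\le C(q_{n+1}-p_{n-1})$, and $\Sigma=\emptyset$ by \eqref{length}. Conversely, for $0<s\le1$ the chain $x_n=ns$, $I_n=[x_{n-1},x_n]$ gives
\[
\Lambda([0,1])\ge\Big\lfloor\frac1s\Big\rfloor\,\frac{\psi(s)+\psi(-s)-2\psi(0)}{s}.
\]
Both directions now follow from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:highdim}]
For a cost of the stated form, take $g=u$, $h=-\beta$ and $f(x)=-\alpha(x)-\beta(x)\cdot x$. Conversely, assume that dual maximizers always exist.

{\bf Step 1.} Let $\mathcal L$ be a line, $x\notin\mathcal L$ and $x'\in\mathcal L$. Let $y_1,y_2,y_3\in\mathcal L$, with $x'$ and $y_2$ strictly between $y_1$ and $y_3$. Let $\pi$ be a probability with support $\{y_1,y_2,y_3\}$ and mean $x'$. Put $e:=x'-x$ and $x_k:=x'+e/k$, and let $\pi_k$ be the translate of $\pi$ by $e/k$. Consider the martingale measure
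\[
\P:=\tfrac14\,\delta_x\otimes(\delta_{x-e}+\pi)+\sum_{k\ge1}2^{-k-1}\,\delta_{x_k}\otimes\pi_k .
\]
Its marginals $\mu,\nu$ are compactly supported. Choose $\tau$ affine with $\tau=0$ on $\mathcal L$ and $\tau(x)=-1$. The convex function $(\tau^+)^2$ has the same integral under $\mu$ and $\nu$. By the equality case of Jensen's inequality, every martingale coupling sends $x_k$ into $\{\tau=1/k\}$. There $\nu$ equals $2^{-k-1}\pi_k$. Hence $\MT(\mu,\nu)=\{\P\}$.

{\bf Step 2.} Let $(f,g,h)$ be a dual maximizer, and write $v_z(y):=c(z,y)+f(z)+h(z)\cdot(y-z)$. Then $w_k:=v_{x_k}-v_x=c_{x_k}-c_x+\ell_k$ with $\ell_k$ affine. All atoms of $\P$ are contact pairs, so
\[
w_k(y_i)\ge0\ge w_k(y_i+e/k),\qquad w_k(y_1+e)\ge g(y_1+e)-v_x(y_1+e)>-\infty .
\]
Let $s_k:=\nabla\ell_k\cdot e$. The quantity $w_k(y_1+e)-w_k(y_1+e/k)=(1-1/k)s_k+O(1)$ is bounded below. So $s_k\ge-C$ for some constant $C$. By continuity of $c$,
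\[
0\le w_k(y_i)\le w_k(y_i)-w_k(y_i+e/k)=-s_k/k+o(1)\le C/k+o(1).
\]
Thus $(c_{x'}-c_x)(y_i)=-\lim_k\ell_k(y_i)$ for $i=1,2,3$. So $c_{x'}-c_x$ is affine on $\{y_1,y_2,y_3\}$. Varying these points shows that it is affine on $\mathcal L$.

It follows that $c_x-c_{\tilde x}$ is affine on $\mathcal L$ for all $x,\tilde x\notin\mathcal L$. As $d\ge2$, continuity extends this to all $x$ and $\tilde x$. Hence $c_x-c_0$ is affine on every line, and therefore affine.
\end{proof}

\section{Some limiting examples}

The first two examples show that Theorem \ref{thm:main} needs its Lipschitz hypothesis. We write $x^-:=\max(-x,0)$.

\begin{example}\label{ex:root}
The continuous cost $c(x,y)=-x^-\sqrt{(y-1)^+}$ vanishes near the diagonal, so $\Sigma=\emptyset$. Let $\pi$ be a probability on $[1,3]$ with mean $2$ and with atoms at all the points $1+1/k$. By Lemma \ref{lem:blocks},
\[
\P=\tfrac14\,\delta_{-1}\otimes(\delta_{-3}+\delta_1)+\tfrac12\,\delta_2\otimes\pi
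\]
is optimal. For a dual maximizer, \eqref{twopoint} applied to $(-1,1)$ and $(2,1+1/k)$ would give $h(-1)-h(2)\ge\sqrt k$ for all $k$. So none exists.
\end{example}

\begin{example}\label{ex:wild}
Let $c(x,y)=x^-\omega(y)$, where $\omega(y)=(y-1)\sin\frac1{y-1}$ for $y>1$ and $\omega(y)=0$ otherwise. The chains with $N=1$, $x_0=-1$, $x_1=2$ and $I_1\subseteq[1,2]$ have weight $-\omega[I_1]$. So $\Lambda([-1,2])=\infty$. We show that a dual maximizer nevertheless exists for all marginals supported in any interval $[-R,R]$.

Suppose first that no fibre of $\Gamma$ has points strictly on both sides of $1$. Take $g(y)=-R(y-1)^+$. Let the affine function $f(x)+h(x)(y-x)$ be $0$ for $-R\le x\le1$ and $-R(y-1)$ for $x>1$. For $x<-R$ put $f=+\infty$ and $h=0$. Since $|\omega(y)|\le(y-1)^+$, this triple satisfies \eqref{dual}, with equality on $\Gamma$.

Otherwise some $\Gamma_z$ contains points $y<1<y'$. There is a constant $C$ such that $|\omega[p,q]|\le C$ whenever $p\le1$ or $q\ge y'$. Let $F$ contain $(z,y)$ and $(z,y')$. By Proposition \ref{prop:finite}(b), the chains that end at $z$ have all $p_n\le y$, and those that start at $z$ have all $q_n\ge y'$. In both cases $W_n\le C|x_n-x_{n-1}|$, so $W\le6CR$ by \eqref{length}. Hence $|h_F(x)-h_F(z)|\le6CR$ for all $x\in X_F$, and Proposition \ref{prop:limit} applies.
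\end{example}

\begin{example}\label{ex:endpoint}
This example explains the endpoint proviso in Theorem \ref{thm:BLO}. Let $\mu=\nu=\frac12(\mathrm{Leb}|_{[0,1]}+\delta_1)$. Put $c(1,y)=-\sqrt{(1-y)^+}$, and $c(x,y)=0$ for $x\ne1$. This cost is lower semicontinuous, and each $c_x$ is continuous and convex on $J=[0,1]$. The only martingale coupling is the identity. For a dual maximizer, $(1,1)$ and almost every $(x,x)$ with $0<x<1$ would be contact pairs. For two such points $x_0<x<1$, \eqref{twopoint} gives
\[
h(x_0)\ge h(x)\ge h(1)+(1-x)^{-1/2}.
\]
This is impossible as $x\uparrow1$.
\end{example}

\end{document}
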